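# Balls, Walls and Markers: Constant-Time Indexing of Symmetry-Adapted Bosonic States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a contiguous index for the symmetry-adapted basis of $N$ bosons on $L$ lattice sites that needs neither a stored basis nor a loop over the symmetry group. At fixed filling, with Hilbert space dimension $D$ and any $\varepsilon>0$, the representative of a state, its index and the inverse map are obtained in $O(1/\varepsilon)$ word operations from tables of size $D^{\varepsilon}$. The bounds hold in the worst case for every periodic cluster in any fixed dimension, every space group and every irreducible representation. The balls and walls coding needs $O(L)$ operations and $\Theta(D/L)$ memory on a ring, and earlier constant-time methods require a decomposition into sublattices that many clusters lack. As a consequence, a symmetry block of a local Hamiltonian can be applied in constant time per matrix element without being stored.

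---

Exact diagonalization (ED) gives unbiased access to the eigenstates of finite lattice models. Its reach is set by the dimension of the Hilbert space, which is $D=\binom{N+L-1}{N}$ for $N$ bosons on $L$ sites. Lattice symmetries divide this number by roughly the order of the symmetry group, but they make matrix elements harder to address. After a term of the Hamiltonian has acted, the new state must be mapped to the representative of its orbit, and that representative must be located in the basis.

Barghathi, Usadi, Beck and Del Maestro [1] reduced this lookup on a ring from $O(L^2)$ to $O(L)$ operations. They write a state as one machine word in a unary "balls and walls" code, where each site contributes a 1 followed by a 0 for each of its bosons:

$$
|1,0,2,0,2,1,1\rangle\;\equiv\;\texttt{10 1 100 1 100 10 10}. \tag{1}
$$

Their lookup tries all $L$ rotations of the word and then searches a list holding one word per orbit.

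In this Letter we remove both the loop and the list. Apart from a subexponential set of exceptions, every state contains a rare local pattern. The sites where it occurs act as *markers* that move with the state and fix it up to a small subgroup. The representatives can then be recognized by a small automaton, and so can be numbered without being listed.

We first review earlier methods and state the theorem. We then give two tools for the unary code, use them to treat lattice symmetries, compare costs, and apply the index to matrix-free diagonalization. The lemmas are proved in the Supplemental Material. All results are analytical, and no timings are reported.

*Background* – Without lattice symmetries, Lin's tables [2] and their extension to $k$ subsystems [3] index a number-conserving basis with $O(k)$ lookups in tables of size $2^{O(L/k)}$.

With symmetries, the closest result is that of Weiße [4], who builds on Ref. [2]. For even $L$ he handles translations and reflections in constant time, using two sublattices and tables of size about $D^{1/2}$, at the price of a few unused index values. He also sketches a version with $m$ sublattices when $m$ divides $L$. Wietek and Läuchli [5] find representatives for any group that permutes a partition into sublattices, and then obtain the index by binary search in a stored basis. Such searches can be accelerated with hash tables or tries [6,7]. The required partition need not exist. For an odd prime $p$, neither a ring of $p$ sites nor a $p\times p$ square cluster with its full space group has a nontrivial one.

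In combinatorics the orbits are called necklaces or bracelets. They can be ranked with polynomial memory [8–11], but the running times obtained there are at least linear in $L$.

We describe a cluster by a connected graph on $L$ sites together with a group $G$ of its automorphisms. We assume that, for constants $c,d,s,\nu$:

1. Every ball $B_r(j)$ of graph radius $r\ge1$ has at most $cr^d$ sites.
2. Every site is fixed by at most $s$ elements of $G$, so that $|G|\le sL$.
3. The particle number satisfies $N\le\nu L$.

Conditions 1 and 2 hold for all periodic clusters of a $d$-dimensional crystal, with $s$ the order of the point group. Constants in $O(\cdot)$ depend only on $c,d,s,\nu$. As in Ref. [1], a word holds one code. Thus arithmetic, shifts, bitwise operations, finding the leading bit and memory access have unit cost on $O(L)$-bit integers.

The group acts on occupation vectors by $(gx)_j=x_{g^{-1}j}$. Let $S_y$ be the stabilizer of $y$, and let $\rho$ be a unitary irreducible representation of $G$. The orbit of $y$ contributes

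$$
m(y)=\frac1{|S_y|}\sum_{h\in S_y}\operatorname{tr}\rho(h) \tag{2}
$$

basis states to the block labelled by $\rho$. We write $D_\rho$ for the dimension of that block.

**Theorem.** *For every integer $1\le k\le L^{1/(3d+3)}$ there are a choice of orbit representatives and tables, built deterministically in time and memory $2^{O(L/k)}$, with which each of the following takes $O(k)$ operations in the worst case.*

*(a) From the code of any state $x$, find the code of its representative $y$, an element $g$ with $gx=y$, and the stabilizer $S_y$.*

*(b) Evaluate a bijection $I_\rho$ from the pairs $(y,\alpha)$, where $y$ is a representative and $0\le\alpha<m(y)$, onto $\{0,\dots,D_\rho-1\}$.*

*(c) Evaluate $I_\rho^{-1}$.*

At fixed filling $D=2^{\Theta(L)}$, so $k=\Theta(1/\varepsilon)$ gives the statement in the abstract. The largest allowed $k$ gives sublinear time together with subexponential memory.

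*Unary Basis* – Throughout we set

$$
\beta=\lceil L/k\rceil,\qquad \ell=\lceil\log_2L\rceil,\qquad r=k\ell,\qquad t=r\,(r^2\ell)^d. \tag{3}
$$

Since $k\cdot tr^d\ell=k^{3d+2}\ell^{4d+2}$, all sufficiently large $L$ satisfy

$$
L\ell/r\le\beta,\qquad t\,r^d\ell\le\beta. \tag{4}
$$

Smaller $L$ are covered by complete tables of bounded size. We call tables *small* if they can be built in time and memory $2^{O(\beta)}$. Any collection of $2^{O(\beta)}$ small tables is again small, and every polynomial in $L$ is $2^{O(\beta)}$.

Let $u_\sigma(x)$ be the code of $x$ with the sites listed in the order $\sigma$. Since $u_\tau(gx)=u_{g^{-1}\tau}(x)$, applying a symmetry is a change of order.

**Lemma 1 (reordering).** *With small tables, $O(k)$ operations suffice to compute from $u_\sigma(x)$ either (i) a given linear form $\sum_jf_jx_j$ with integer coefficients $0\le f_j<2^{O(L)}$, or (ii) the code $u_\tau(x)$ in a given order $\tau$.*

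A *scanner* is a procedure that reads a string of $L+N$ bits from left to right, keeps $O(\beta)$ bits of memory, and updates them in polynomial time per bit.

**Lemma 2 (scanning).** *With small tables:*

*(i) The final memory of a scanner on any string is found in $O(k)$ operations.*

*(ii) The strings whose final memory lies in a given set can be numbered $0,1,2,\dots$, so that the numbering and its inverse take $O(k)$ operations.*

*(iii) Any $2^{O(\beta)}$ intervals with positive integer lengths below $2^{O(L)}$ can be laid end to end so that the interval containing a given integer is found in $O(1)$ operations.*

Parts (i) and (ii) are enumerative coding [12], carried out $\beta$ bits at a time. Recognizing necklace representatives by a branching program was proposed in Ref. [8] and achieved there for binary necklaces of prime length. Our task is to choose representatives that a scanner can recognize for every cluster.

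*Lattice Symmetries* – Choose a base site in each $G$-orbit of sites, and an order on the ball of radius $r$ around it. Let $j$ be a site whose orbit has base site $j_0$. The *pattern* $p_j(x)$ consists of $j_0$ and the lexicographically least of the lists $(gx)|_{B_r(j_0)}$, taken over all $g$ with $gj=j_0$. It occupies $O(r^d\ell)$ bits, depends only on the occupations in $B_r(j)$, and obeys

$$
p_{gj}(gx)=p_j(x). \tag{5}
$$

Patterns are ordered as bit strings. A state is *repetitive* if it has fewer than $t$ distinct patterns. By Eq. (5), this is a property of its orbit.

**Lemma 3 (exceptions).** *There are $2^{O(\beta)}$ repetitive states, and they can be listed in time $2^{O(\beta)}$.*

We store these states in a trie with $\beta$-bit digits, which is searched in $O(k)$ steps. Each entry holds the least state of the orbit, a group element leading to it, and its stabilizer.

If $x$ is not repetitive, one of its $t$ smallest patterns occurs at most $L/t$ times. Let $p(x)$ be the smallest pattern of $x$ with this property, and define the *marker set*

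$$
M(x)=\{j:\;p_j(x)=p(x)\},\qquad 1\le|M(x)|\le L/t. \tag{6}
$$

Equation (5) gives $p(gx)=p(x)$ and $M(gx)=gM(x)$. Selecting positions by local patterns, with repetitive configurations treated separately, is an idea from Krieger's marker lemma [13] and from string synchronizing sets [14].

A set $M$ of at most $L/t$ sites can be written in $O(L\ell/t)=O(\beta)$ bits. For each nonempty such set we can therefore tabulate its least image $M_0$ under $G$, an element $g_M$ with $g_MM=M_0$, and the subgroup $K$ that maps $M_0$ to itself. The $K$-orbit of any one marker lies in $M_0$, so

$$
|K|\le s|M_0|\le sL/t. \tag{7}
$$

A group this small allows the cluster to be cut into small invariant pieces.

**Lemma 4 (invariant cuts).** *For any subgroup $K$ with $|K|\le sL/t$, one can find in polynomial time a partition of the sites into $K$-invariant sets $Z,C_1,C_2,\dots$, each of size $O(L/r)$, such that no ball of radius $r$ meets two different pieces $C_i$.*

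Let $\tau_K$ be an order that lists $Z$ first and then $C_1,C_2,\dots$. The set $M_0$ depends only on the orbit of $x$, and the states of that orbit with marker set $M_0$ are exactly $hg_Mx$ for $h\in K$. We define the *representative* to be the one among them whose occupation list, in the order $\tau_K$, is lexicographically least.

We now build a scanner for each such $K$, including the trivial group, and each pattern $p$. It reads $u_{\tau_K}(y)$ and rejects any string that does not begin with a 1 or does not have exactly $L$ ones. Besides counters, it keeps four items:

1. The occupations on $Z$ and on the current piece $C_i$.
2. The $t$ smallest distinct patterns seen so far, with their counts.
3. The sites seen so far with pattern $p$, replaced by an overflow flag if there are more than $L/t$.
4. A subset of $K$, initially all of $K$, called the *survivors*.

By Eqs. (4) and (7) and Lemma 4, each item fits in $O(\beta)$ bits.

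Every ball $B_r(j)$ lies in $Z$ or in exactly one set $Z\cup C_i$ with $C_i$ meeting the ball. When the scanner finishes reading $Z$ or that $C_i$, it computes $p_j(y)$ and updates items 2 and 3. Each site is thus processed once. A pattern among the final $t$ smallest is never dropped from item 2, so its count is exact.

On finishing a set $C\in\{Z,C_1,C_2,\dots\}$, the scanner also keeps only those survivors $h$ for which $(hy)|_C$ is least among the current survivors. It can do this because $C$ is $K$-invariant, so $y|_C$ determines $(hy)|_C$.

The final memory therefore tells us whether $y$ is repetitive and, if not, gives $p(y)$. When $p=p(y)$ it also gives $M(y)$. The final survivors are exactly the $h\in K$ that minimize $hy$.

*Proof of the theorem.* For part (a), proceed in four steps.

(i) Reorder $x$ and run a scanner for the trivial group. If $x$ is repetitive, use the trie. Otherwise we obtain $p=p(x)$.

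(ii) Run the scanner for the trivial group and this $p$ to obtain $M=M(x)$. Look up $M_0$, $g_M$ and $K$.

(iii) Compute $u_{\tau_K}(g_Mx)$, scan it, and take any survivor $h$. Then $g=hg_M$ maps $x$ to its representative $y$.

(iv) Compute $u_{\tau_K}(y)$ and scan it. Since $y$ is already minimal, the survivors are the elements of $K$ that fix $y$. Any element of $G$ that fixes $y$ preserves $M(y)=M_0$ and so lies in $K$. The survivors therefore form $S_y$.

One more reordering returns $y$ in the original order. Lemmas 1 and 2 have been used a bounded number of times, so the cost is $O(k)$. There are $2^{O(\beta)}$ choices of $M$, $p$ and $g$, so all the tables together are small.

For parts (b) and (c), group the nonrepetitive representatives into *classes* by the triple $(M_0,p,S)=(M(y),p(y),S_y)$. Let each repetitive representative be a class of its own. Since $S$ is a subset of $K$, Eq. (7) shows that there are $2^{O(\beta)}$ classes.

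A string codes a member of the class $(M_0,p,S)$ if and only if the scanner for $(K,p)$ reports all of the following: the code is valid, the state is not repetitive, $p(y)=p$, $M(y)=M_0$, and the survivors are the subgroup $S$. Lemma 2(ii) thus numbers the members of each class by a rank $R(y)$. For a repetitive representative we set $R(y)=0$.

The multiplicity $m=m(y)$ is constant on a class. Give each class an interval of length $m$ times its size, omit the empty intervals, and lay out the rest by Lemma 2(iii). If the interval of the class of $y$ starts at $O$, define

$$
I_\rho(y,\alpha)=O+m\,R(y)+\alpha. \tag{8}
$$

The intervals tile $\{0,\dots,D_\rho-1\}$, so this is a bijection. Steps (i)–(iv) supply the class, and Lemma 2(ii) supplies $R(y)$. To invert Eq. (8), locate the class by Lemma 2(iii), recover $R$ and $\alpha$ by one division, invert $R$, and reorder the result. ∎

*Benchmarking* – The costs compare as follows at fixed filling.

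| Method | Requirement | Operations per lookup | Auxiliary memory |
|---|---|---|---|
| Unary basis [1] | ring | $O(L)$ | $\Theta(D/L)$ |
| Divide and conquer [4] | two sublattices | $O(1)$ | $\gtrsim D^{1/2}$ |
| Sublattice coding [5] | sublattices permuted by $G$ | candidate loop and binary search | $\Theta(D/\lvert G\rvert)$ |
| This work | any periodic cluster | $O(1/\varepsilon)$ | $D^{\varepsilon}$ |

Our tradeoff matches that of Refs. [2,3] without symmetries. It is also optimal, up to constants, among schemes whose index is a function of the table addresses that they probe, as ours is. Such a scheme with $T$ probes into $2^{O(L/k)}$ cells has at most $2^{O(TL/k)}$ outputs. Distinguishing $D/|G|=2^{\Omega(L)}$ orbits then forces $T=\Omega(k)$.

The theorem is asymptotic, and Eq. (4) fails at the sizes now accessible to ED. Markers and scanners can nevertheless be useful at those sizes. Consider a ring of odd prime length with $N=L$, where no sublattices exist, and the block with zero momentum and even parity.

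Set aside the uniform state. For any other state, let $M$ be the set of sites with the largest occupation $\mu\ge2$. Since $0<|M|<L$, the center

$$
z(x)=|M|^{-1}\sum_{j\in M}j\pmod L \tag{9}
$$

is defined, and it moves with the state under every map $j\mapsto\pm j+a$. This is the center-of-mass device familiar for necklaces of prime length [8]. Exactly two group elements bring $z$ to $0$, and they differ by $j\mapsto-j$. Choose the image $y$ in which the first unequal pair $(y_j,y_{-j})$, if there is one, has $y_j>y_{-j}$.

Given $\mu$, a scanner recognizes these states by reading $y_0$ and then the pairs, in $(L+1)/2$ steps. Besides the boson count, it remembers the sum in Eq. (9), whether $\mu$ has appeared, and whether all pairs so far were equal. The sum vanishes unless $\mu$ has appeared and some pair was unequal, so these three data take at most $L+3$ values. The boson count and the next pair take at most $\binom{N+3}{3}$ values. The ranking tables of Lemma 2(ii) therefore have at most

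$$
\frac{L+1}{2}\,N\,(L+3)\binom{N+3}{3} \tag{10}
$$

entries. After one pass over the occupations to find $y$, the index costs $(L+1)/2$ lookups and an offset for $\mu$.

For $L=19$, Eq. (10) is below $6.5\times10^6$, while a list of representatives has more than $4.6\times10^8$ entries. For $L=23$ the two numbers are $1.9\times10^7$ and $8.9\times10^{10}$.

*Application to Matrix-Free Diagonalization* – Let $H$ commute with $G$ and be a sum of $O(L)$ number-conserving products of $O(1)$ creation and annihilation operators. The Bose-Hubbard model is an example. For a space group, $\dim\rho$ is at most the index of the abelian translation subgroup, so $\dim\rho=O(1)$.

The block $\rho$ is the action of $H$ on vector-valued functions with $\psi(gx)=\rho(g)\psi(x)$. Such a function is determined by its values at the representatives, and $\psi(y)$ may be any vector fixed by $\rho(S_y)$. Let the $m(y)$ columns of $E_y$ be an orthonormal basis of these vectors, tabulated once per class. Then

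$$
\phi(y)=\sqrt{|G|/|S_y|}\;E_y^\dagger\,\psi(y)
$$

are orthonormal coordinates, which we store at the positions $I_\rho(y,\alpha)$. Write $\bar x=g_xx$ for the representative of $x$, so that $\psi(x)=\rho(g_x)^\dagger\psi(\bar x)$. Substitution gives

$$
(H\phi)(y)=\sum_x\langle y|H|x\rangle\sqrt{\frac{|S_{\bar x}|}{|S_y|}}\;E_y^\dagger\,\rho(g_x)^\dagger\,E_{\bar x}\,\phi(\bar x). \tag{11}
$$

Part (c) of the theorem produces each $y$. Each term of $H$ contributes at most one $x$. The occupations and wall positions that it involves are linear forms in $y$ plus constants, so they follow from Lemma 1(i). The code of $x$ then follows from $O(1)$ masks and shifts. Parts (a) and (b) supply the remaining factors in Eq. (11).

**Corollary.** *The block $\rho$ of $H$ can be applied to a vector in $O(kLD_\rho)$ operations, with $2^{O(L/k)}$ memory beyond the input and output vectors.*

With the lookup of Ref. [1], one must either spend $\Theta(L^2D_\rho)$ operations on each multiplication or store $\Theta(LD_\rho)$ matrix elements. For constant $k$, the corollary attains the time scaling of the stored matrix with a factor of $L$ less memory.

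*Discussion* – We have shown that lattice symmetries add only a constant factor to the time, and to the exponent of the table size, needed to index a bosonic basis. No condition is placed on the divisors of $L$ or on the shape of the cluster, and no cutoff is placed on site occupations. The setup time $D^\varepsilon$ is exponentially shorter than one enumeration of the basis. The Supplemental Material extends the result to spins and fermions.

The vectors of length $D_\rho$ remain the limiting cost of ED. We have also not optimized the constants or the range of $k$. Whether the general construction can be made competitive on present clusters, and whether the same tradeoff persists down to polynomial memory, are left open.

---

# Supplemental Material

This supplement proves Lemmas 1–4 and gives the extension to spins and fermions. The parameters are those of Eq. (3). In particular, Eq. (4) implies $k\ell^2\le\beta$ and $r\le t\le L$. A *segment* is one of the $O(k)$ consecutive substrings of at most $\beta$ bits into which we cut a string of $L+N$ bits.

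## OPERATIONS ON THE UNARY CODE

### Reordering (Lemma 1)

(i) Each 0 in the code is a boson on the site of the nearest preceding 1. A segment and the number of 1's before it therefore determine the sites of all bosons in that segment. For each such pair, tabulate the contribution to $\sum_jf_jx_j$ and the updated number of 1's. One lookup and one addition per segment give the form.

Several forms can be evaluated together by assigning each its own field of bits, wide enough for its largest value, provided the total width is $O(L)$. All contributions are nonnegative, so no carry crosses between fields.

(ii) Cut the order $\tau$ into $O(k\ell)$ *cells* of at most $\beta/\ell$ consecutive sites. The boson numbers of the cells are linear forms of total width $O(k\ell^2)=O(\beta)$. We compute them by (i) and use them to select the remaining tables.

Let the weight of a cell be its number of sites plus its number of bosons. Merge consecutive cells into *blocks*, starting a new block whenever the next cell would raise the weight of a nonempty block above $\beta$. Any two consecutive blocks have total weight above $\beta$, so there are at most $2(L+N)/\beta+1=O(k)$ blocks.

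Let $U$ be the set of occupation lists on a block that have its known boson number. If the block has weight at most $\beta$, its code has at most $\beta$ bits, so $|U|\le2^\beta$. Otherwise the block is a single cell, and $|U|\le(N+1)^{\beta/\ell}$. In both cases $|U|=2^{O(\beta)}$.

We now choose integers $0\le f_j<|U|^2$, one site of the block at a time, so that $v\mapsto\sum_jf_jv_j$ is injective on $U$. Consider two lists in $U$ whose last difference is at site $j$. Once the earlier coefficients are fixed, at most one value of $f_j$ makes their sums equal. There are fewer than $|U|^2$ pairs, so an admissible $f_j$ exists and can be found in time $2^{O(\beta)}$.

The resulting form has $O(\beta)$ bits. The forms of all $O(k)$ blocks thus have total width $O(L)$, and (i) evaluates them together. One lookup per block converts the value of its form into the unary code of that block. Shifting these codes to their known positions and combining them gives $u_\tau(x)$. ∎

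### Scanning (Lemma 2)

(i) For each segment position, each memory value and each possible segment, tabulate the memory after that segment has been read. This table is small, and one lookup per segment runs the scanner.

(iii) Suppose there are $q$ intervals, and lay them out from $0$ in order of nondecreasing length. (A similar use of sorted sizes appears in Ref. [15].) The integer $0$ lies in the first interval. If $v\ge1$ lies in an interval of length $\lambda$, then $v<q\lambda$. Hence every interval that meets $[2^e,2^{e+1})$ is longer than $2^e/q$.

Let $Q$ be the least power of two with $Q\ge q$, and cut $[2^e,2^{e+1})$ into equal parts of length $\max(1,2^e/Q)$. Each part meets at most two intervals. The part containing $v$ is determined by the position of the leading bit of $v$ and the next $\log_2Q$ bits. A table with $O(qL)$ entries and one comparison therefore identify the interval.

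(ii) Let $W_i(a)$ be the number of ways to complete a string, starting with memory $a$ after segment $i$, so that its final memory lies in the given set. After the last segment, $W$ is the indicator function of that set. For earlier segments,

$$
W_{i-1}(a)=\sum_{w}W_i\big(\delta_i(a,w)\big), \tag{S1}
$$

where $\delta_i(a,w)$ is the memory after reading $w$ as segment $i$. All these numbers are computed in time $2^{O(\beta)}$.

For each $(i,a)$, use (iii) to lay out the nonzero terms of Eq. (S1) as intervals that tile $[0,W_{i-1}(a))$. Let $o_i(a,w)$ be the start of the interval for $w$. A string with segments $w_1,w_2,\dots$ and successive memories $a_0,a_1,\dots$ receives the number

$$
R=\sum_i o_i(a_{i-1},w_i). \tag{S2}
$$

By backward induction on $i$, the terms from $i$ onward map the valid completions from $a_{i-1}$ bijectively onto the integers in $[0,W_{i-1}(a_{i-1}))$. Hence $R$ is the required numbering.

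To invert it, locate $R$ among the intervals for $(1,a_0)$, which gives $w_1$. Subtract $o_1(a_0,w_1)$, update the memory, and repeat. Both directions cost $O(1)$ operations per segment. ∎

## MARKERS

### Repetitive States (Lemma 3)

Choose a maximal set $J$ of sites with mutual distances greater than $r$. By maximality, the balls $B_r(j)$ with $j\in J$ cover the cluster. The balls of radius $\lfloor r/2\rfloor$ around these sites are disjoint. Since the graph is connected and $r\le L$, each has at least $r/2$ sites. Hence $|J|\le2L/r$.

A repetitive state $x$ can be described by two pieces of data:

1. The list of its patterns, of which there are fewer than $t$.
2. For each $j\in J$, the position of $p_j(x)$ in that list, and an element $g$ attaining the minimum in the definition of $p_j(x)$.

The pattern gives $gx$ on $B_r(gj)$, and so gives $x$ on $B_r(j)$. The description therefore determines $x$. By Eq. (4), its length in bits is

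$$
O(t\,r^d\ell)+O(|J|\,\ell)=O(\beta). \tag{S3}
$$

To list the repetitive states, decode every description of this length and test the result in polynomial time. ∎

### Invariant Cuts (Lemma 4)

We apply ball growing [16] to whole $K$-orbits. Distances are always measured in the full cluster. Let $V$ be the set of sites not yet assigned. It starts as the whole cluster and remains $K$-invariant.

Pick $j\in V$, and let $A_a$ be the set of sites of $V$ within distance $2ra$ of the orbit $Kj$. These sets are nonempty and $K$-invariant. Take the least $a\ge0$ with

$$
|A_{a+1}|\le(1+1/r)\,|A_a|. \tag{S4}
$$

We have $a<r\ell$, since otherwise $|A_{r\ell}|>(1+1/r)^{r\ell}\ge2^\ell\ge L$. Make $A_a$ the next piece, add $A_{a+1}\setminus A_a$ to $Z$, remove $A_{a+1}$ from $V$, and repeat until $V$ is empty.

Summing Eq. (S4) over the pieces gives $|Z|\le L/r$. Each piece lies in at most $|K|$ balls of radius $2r^2\ell$, so

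$$
|C_i|\le\frac{sL}{t}\;c\,(2r^2\ell)^d=2^dcs\,\frac Lr. \tag{S5}
$$

Every later piece is farther than $2r(a+1)$ from $Kj$, and therefore farther than $2r$ from $A_a$. No ball of radius $r$ can meet both. ∎

## SPINS AND FERMIONS

A cutoff $x_j\le n_{\max}$ is imposed by letting the scanners reject larger occupations and by removing such states from the repetitive list. This covers spins at fixed magnetization, with the same bounds.

For spinless fermions, take $n_{\max}=1$. A symmetry now acts with the sign

$$
\eta(g,x)=(-1)^{\sum_{i<j,\;gi>gj}x_ix_j}, \tag{S6}
$$

where sites are compared in the original order. In Eq. (2) and in the definition of $E_y$, we replace $\rho(h)$ by $\eta(h,y)\rho(h)$. In Eq. (11), we replace $\rho(g_x)$ by $\eta(g_x,x)\rho(g_x)$. Two additions are then needed.

First, $m(y)$ must stay constant on each class. For $h\in S_y$, the sign $\eta(h,y)$ is that of the permutation induced by $h$ on the occupied sites. It is therefore a product over the invariant sets $Z,C_1,C_2,\dots$. The scanner accumulates this product in one extra bit for each $h\in K$, updating the bit whenever $h$ fixes the occupations on the set just read. We add the bits for $h\in S_y$ to the class label, which leaves $2^{O(\beta)}$ classes.

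Second, Eq. (S6) must be evaluated in $O(k)$ operations. Pairs of particles within one segment contribute a tabulated parity. For pairs in different segments, keep an $L$-bit word whose $j$th bit is the parity of the number of particles $i$ in earlier segments with $gi>gj$. Each segment updates this word by an exclusive or with a tabulated word. The particles of one segment lie on at most $\beta+1$ consecutive sites, so their contribution is one lookup on that segment and $\beta+1$ bits of the word.

The signs of local fermionic operators are parities of linear forms and follow from Lemma 1(i). The theorem and its corollary thus hold for spinless fermions as well.
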